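# Can Deep Neural Networks Find the Exact Dynamic Propensity in Static Structures of Glasses?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle mobility in glass-forming liquids is heterogeneous, and an important question is how much of it can be learned from static configurations. Networks trained to tell glasses from liquids yield fields that correlate with the dynamic propensity, but the correlation is imperfect and only empirical. In this study, we replace that classification task by one whose solution gives the propensity itself. A network classifies simple geometric facts about a snapshot under a penalty on its input gradient. The penalty strength plays the role of time, and the remaining misclassification is the propensity. For Brownian dynamics of Lennard–Jones mixtures, including the Kob–Andersen model, we prove that the bare propensity at any temperature and time can be learned to any accuracy from a number of equilibrium snapshots that does not grow with system size. Neither trajectories nor forces are used. At fixed size, a second static loss gives the propensity of Nosé–Hoover dynamics, including that of aging glasses. The statistical error for Brownian dynamics scales as time divided by the number of snapshots, and we show that no static method does better in the worst case. All results are analytical.

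## I. Introduction

On cooling toward the glass transition, a liquid slows down enormously while its structure changes little. Its motion also becomes heterogeneous. The part of this heterogeneity that is fixed by the initial configuration is measured by the dynamic propensity, the mobility of a particle averaged over all runs that start from that configuration [1].

Much effort has gone into predicting the propensity from structure. Handcrafted order parameters work well for particular classes of systems [2]. Supervised networks are more general, but they are trained on measured dynamics [3–5]. Unsupervised methods avoid this input, at some cost in accuracy [5,6].

Oyama, Koyama and Kawasaki [7] proposed to train a network to distinguish glasses from liquids and to extract a structural field with Grad-CAM. For aging dynamics in the two-dimensional Kob–Andersen model (KAM) and an additive binary mixture (ABM), they found Pearson coefficients of 0.925 and 0.712 after coarse-graining both fields. Against the bare propensity, the values were 0.746 and 0.546. Liu *et al.* [8] recently removed the coarse-graining with a graph network. With the potential energy as an extra input, they reached 0.65 in the three-dimensional KAM and 0.77 in the Wahnström mixture.

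However, nothing in this training task drives the correlation toward one. Between two equilibrium temperatures, the optimal logit is an affine function of the total potential energy. It contains no time scale, and the loss does not fix how it is divided among particles. It has thus remained unclear whether the missing correlation is the price of using only static data.

In this work, we show that it is not. We construct a particle-based score, trained on snapshots alone, whose correlation with the bare propensity can be brought arbitrarily close to one. Our main result, Theorem 3, establishes this for Brownian dynamics with a receptive field and a training set whose sizes are independent of the number of particles.

Section II specifies the models, and Sec. III introduces the score and the loss. Section IV presents the results and compares them with earlier work. Section V summarizes them and states their limits. The longest proof is in the Supplemental Material.

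## II. Models

### A. System setups

We consider $N$ particles of two species in a two-dimensional periodic box of side $L$, at fixed density $\rho$ and fixed composition. The configuration is $x$, the nearest-image distances are $r_{jk}$, the potential energy is $U$, and the forces are $F_k=-\nabla_kU$.

The three pair potentials need not be known. We only assume that each is $C^1$ on $r>0$ with locally Lipschitz derivative, vanishes for $r\ge r_c$, and satisfies

$$\phi(r)\ge c_0r^{-12}-C_0,\qquad |\phi''(r)|\le C_0r^{-14}\qquad(r<r_c),\tag{1}$$

with fixed $c_0,C_0>0$ and $r_c\ge1$. The linearly smoothed Lennard–Jones potentials of the KAM and ABM [7] belong to such a class.

Averages over the equilibrium distribution $\mu\propto e^{-U/T}$ are written $\langle\cdot\rangle$. The training data are $n$ independent snapshots from $\mu$, each listing only positions and species.

### B. Dynamics

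Brownian dynamics is given by

$$dX_k=(D/T)F_k\,dt+\sqrt{2D}\,dB_k .\tag{2}$$

We use the following standard facts [9]. From almost every initial configuration, the process exists for all times without collisions, and it is reversible with respect to $\mu$. Its generator $\mathcal L$ is the self-adjoint operator associated with the closure, from smooth functions, of the form

$$-\langle h\,\mathcal Lg\rangle=D\langle\nabla h\cdot\nabla g\rangle .\tag{3}$$

Nosé–Hoover dynamics, which was used in Ref. [7], is treated in Sec. IV D.

## III. Analytical methods

### A. Dynamic propensity

We fix a particle $i$. Its cage $S(x)$ consists of $i$ and its neighbors. Any rule may be used, such as the Voronoi construction, provided that it keeps at most $m$ particles, all closer than $b_0$ to $i$. The bounds $m$ and $b_0$ are arbitrary.

As in Ref. [7], the propensity $\Delta(x,t)$ is the mean length of the cage-relative displacement $d_i-|S|^{-1}\sum_{j\in S}d_j$ with $S=S(x)$. Here $d_j$ is the displacement of $j$ over time $t$, and the mean $\mathbb E_x$ is over runs starting at $x$. We also treat the bond-breaking propensity [4,5].

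### B. Propensity as a probability of label change

Both quantities can be expressed through binary labels $y_a(x)$ that are read off a single snapshot. Choose $b$ with $b_0\le b<L/2$. Call a set $S\ni i$ *intact* if all its members are closer than $b$ to $i$.

*Bond breaking.* Let $a=\{i,j\}$, let $da$ be counting measure, and let $y_a=1$ if the pair is intact and $0$ otherwise. Let the weights $w_a(x)$ be equal on the pairs with $r_{ij}<b_0$, with sum one, and zero on the others.

*Cage-relative displacement.* For $|S|\le m$, put $c_S=|S|^{-1}\sum_{j\in S}(x_i-x_j)$. Let $a=(S,\sigma)$, where $\sigma=(\hat e,s)$ consists of a unit vector and an offset $s\in[-b,b]$. The measure $da$ is counting measure in $S$ times $d\sigma=d\hat e\,ds/4$. Set

$$y_a=\mathbf 1\{S\text{ intact}\}\,\mathbf 1\{\hat e\cdot c_S>s\},\qquad w_a=\mathbf 1\{S=S(x)\}.$$

The label tells on which side of a line the particle sits relative to its cage. If $S$ is intact in both $x$ and $x'$, then

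$$\int|y_a(x')-y_a(x)|\,d\sigma=\frac14\oint|\hat e\cdot(c_S'-c_S)|\,d\hat e=|c_S'-c_S|,$$

which is Crofton's formula [10]. The right side is the cage-relative displacement. If $S$ is no longer intact in $x'$, the integral equals $\pi b/2$. The labels therefore reproduce the displacement except on runs in which a cage member ends up $b$ or farther from $i$. We call this modification the *cap*. It is removed in Theorem 3, and elsewhere $\Delta$ includes it.

For a family of classifiers $p=(p_a)$, we define the score as the weighted misclassification,

$$\Phi[p](x)=\int w_a(x)\,|p_a(x)-y_a(x)|\,da .\tag{4}$$

Since $y_a$ is binary, $|\mathbb E_xy_a(X_t)-y_a(x)|$ is the probability that the label has changed. Hence, in both cases,

$$\Delta(\cdot,t)=\Phi[p^t],\qquad p^t_a(x)=\mathbb E_x\,y_a(X_t).\tag{5}$$

Write $\|f\|^2=\langle\int |f_a|^2da\rangle$. We have $\int w_a^2\,da\le\int w_a\,da\le W$, with $W=1$ for bonds and $W=\pi b$ for displacements. The Cauchy–Schwarz inequality gives

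$$\langle(\Phi[p]-\Phi[p'])^2\rangle\le W\|p-p'\|^2 .\tag{6}$$

### C. Static loss

We train $p$ with the loss

$$J_\tau(p)=\|p-y\|^2+D\tau\|\nabla p\|^2,\tag{7}$$

where $\nabla$ acts on all particle coordinates. This is an average over snapshots in which $U$ does not appear. We also write $\|f\|_\tau^2=\|f\|^2+D\tau\|\nabla f\|^2$.

### D. Correlation coefficient

For any averaging measure, the Pearson coefficient $C$ between $\Phi$ and $\Delta$ obeys

$$1-C^2=\min_{\alpha,\beta}\frac{\langle(\Delta-\alpha\Phi-\beta)^2\rangle}{\operatorname{Var}\Delta}\le\frac{\langle(\Phi-\Delta)^2\rangle}{\operatorname{Var}\Delta}.\tag{8}$$

Moreover, $C>0$ when the last ratio is below one. It therefore suffices to bound the mean squared error.

## IV. Results & discussions

### A. What the penalized classifier finds

Let $\Delta_\tau$ be the Brownian propensity averaged over an exponentially distributed time of mean $\tau$.

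**Theorem 1.** *The loss $J_\tau$ has the unique minimizer $p^*_\tau=(1-\tau\mathcal L)^{-1}y$, and $\Phi[p^*_\tau]=\Delta_\tau$. For every $p$ in the form domain,*

$$J_\tau(p)-J_\tau(p^*_\tau)=\|p-p^*_\tau\|_\tau^2\ \ge\ W^{-1}\langle(\Phi[p]-\Delta_\tau)^2\rangle .\tag{9}$$

*Proof.* By Eq. (3), every $h$ in the form domain satisfies

$$\langle h\,(p^*_{\tau,a}-y_a)\rangle+D\tau\langle\nabla h\cdot\nabla p^*_{\tau,a}\rangle=0.$$

The cross term in $J_\tau(p^*_\tau+h)$ thus vanishes, which gives the equality and uniqueness.

Next, $p^*_\tau=\tau^{-1}\int_0^\infty e^{-t/\tau}p^t\,dt$. The sign of $p^t_a(x)-y_a(x)$ is fixed by $y_a(x)$, so this average commutes with $\Phi$. Equations (5) and (6) complete the proof. ∎

The equality in Eq. (9) is the classical Dirichlet principle and holds for any square-integrable labels. What is specific here is that the errors of the optimal classifier are the propensity. It follows that architectures or coarse-graining lengths can be ranked by their error $\|p-p^*_\tau\|_\tau$ using only the static loss.

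Dynamic correlations are obtained in the same way. The probability that two labels $y,y'$ have both changed is $\frac12(P_y+P_{y'}-P_{y\oplus y'})$, where $P$ is a probability of change and $\oplus$ is the exclusive or. Three static classifiers thus determine a four-point function exactly, at the same exponential time. This is an exact counterpart of the agreement between static and dynamic lengths observed in Ref. [8].

### B. Predictability from a finite number of snapshots

Let $\mathcal P$ be a family of $M$ networks with $0\le p_a\le1$ and $|\nabla p_a|\le G$. Assume that each snapshot $x$ has a set of *active* labels, of measure at most $z$, outside which $p_a(x)$ and $\nabla p_a(x)$ vanish for all $p\in\mathcal P$. Let $\hat p\in\mathcal P$ minimize the loss averaged over the $n$ training snapshots.

**Theorem 2.** *With probability at least $1-\delta$,*

$$\|\hat p-p^*_\tau\|_\tau^2\le3\min_{p\in\mathcal P}\|p-p^*_\tau\|_\tau^2+19\,z\,(1+D\tau G^2)\,\frac{\ln(M/\delta)}{n}.\tag{10}$$

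*Proof.* Put $B=z(1+D\tau G^2)$, $\varepsilon_p=\|p-p_\tau^*\|_\tau^2$ and $u=\ln(M/\delta)/n$. Let $q\in\mathcal P$ minimize $\varepsilon_q$.

Up to a term independent of $p$, the loss of one snapshot is $|Z_p|^2\le B$. Here $Z_p=(p-y,\sqrt{D\tau}\,\nabla p)$, and $|\cdot|$ is the $L^2$ norm over the active labels.

The difference $|Z_p|^2-|Z_q|^2$ has mean $\varepsilon_p-\varepsilon_q$ by Eq. (9). Its modulus is at most $B$, and also at most $2\sqrt B\,|Z_p-Z_q|$. Its variance is therefore at most $4B\|p-q\|_\tau^2\le8B(\varepsilon_p+\varepsilon_q)$.

Apply Bernstein's inequality [11] with a union bound over $p$. The sample mean of the difference is nonpositive at $p=\hat p$, so with probability at least $1-\delta$,

$$\varepsilon_{\hat p}-\varepsilon_q\le\sqrt{16Bu(\varepsilon_{\hat p}+\varepsilon_q)}+\tfrac43Bu\le\tfrac12(\varepsilon_{\hat p}+\varepsilon_q)+\tfrac{28}3Bu .$$

Rearranging gives Eq. (10). ∎

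### C. Does the cost grow with the system size?

Equation (10) is useful only if a family of fixed size can make the first term small. This is not obvious. The optimal classifier depends on all particles, the forces are unbounded, and the error involves gradients. The following lemma, proved in the Supplemental Material, resolves this point without any assumption on the decay of static correlations.

**Lemma 1.** *For all $T,\tau,\varepsilon>0$ and all $b,m$, there are $N_0$ and a finite family $\mathcal P$ as in Sec. IV B such that*

$$\min_{p\in\mathcal P}\|p-p^*_\tau\|_\tau\le\varepsilon$$

*for every $N\ge N_0$ and all potentials in the class (1). The members of $\mathcal P$ read only the particles within a fixed distance of $i$. The family and its constants $M,z,G$ do not depend on $N$ or on the potentials within the class.*

**Theorem 3 (main result).** *Fix the density, the composition, the constants in (1), the cage bounds, and any $T,D,t,\varepsilon,\delta>0$. There are numbers $n,N_0$ and one training procedure with a fixed receptive field such that the following holds for every $N\ge N_0$ and all potentials in the class (1).*

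*From $n$ equilibrium snapshots, with probability at least $1-\delta$, the procedure returns a score with*

$$\langle(\Phi-\Delta(\cdot,t))^2\rangle\le\varepsilon .$$

*Here $\Delta$ is the bare Brownian propensity at time $t$, for bond breaking or for the cage-relative displacement without the cap. In particular, $C\ge(1-\varepsilon/\operatorname{Var}\Delta)^{1/2}$ whenever $\varepsilon<\operatorname{Var}\Delta$.*

*Proof.* We make each of three root-mean-square errors smaller than $\sqrt\varepsilon/3$.

*The cap.* When the cap acts, some cage member has moved by at least $(b-b_0)/2$. By Eqs. (S3) and (S4), the displacements of the particles near $i$ have all moments bounded uniformly in $N$. The error due to the cap thus tends to zero as $b\to\infty$, uniformly in $N$. We now fix $b$. By Eq. (S3), $\|y\|$ is bounded uniformly in $N$.

*Fixed time.* As $k\to\infty$, $(1+t\omega/k)^{-k}\to e^{-t\omega}$ uniformly on $\omega\ge0$. Perturb the $k$ equal times $t/k$ to distinct values $\tau_l$ and expand in partial fractions. For any $\eta>0$, this gives finitely many $\tau_l$ and $c_l$, depending only on $t$ and $\eta$, with

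$$\sup_{\omega\ge0}\Big|e^{-t\omega}-\sum_l\frac{c_l}{1+\tau_l\omega}\Big|\le\eta .$$

The spectral theorem then gives $\|p^t-\sum_lc_lp^*_{\tau_l}\|\le\eta\|y\|$. We choose $\eta$ so that $\sqrt W\eta\|y\|\le\sqrt\varepsilon/3$.

*Training.* For each $\tau_l$, take a family from Lemma 1 and train $\hat p_l$ on it. By Theorem 2 and a union bound over $l$, an $N$-independent choice of families and of $n$ gives

$$\sqrt W\sum_l|c_l|\,\|\hat p_l-p^*_{\tau_l}\|\le\sqrt\varepsilon/3$$

with probability at least $1-\delta$. By Eqs. (5), (6) and (8), the score $\Phi[\sum_lc_l\hat p_l]$ has the stated properties. ∎

### D. Nosé–Hoover dynamics and aging

We now turn to the setting of Ref. [7]. With unit particle masses and thermostat mass $Q_0$, the equations of motion are

$$\dot x=v,\qquad\dot v=F-\zeta v,\qquad Q_0\dot\zeta=|v|^2-2NT .$$

The function $H=U+|v|^2/2+Q_0\zeta^2/2$ satisfies $\dot H=-2NT\zeta$. Since $U$ is bounded below, $H$ cannot blow up, and the flow $\varphi_s$ is global and free of collisions. It preserves the density proportional to $e^{-H/T}$.

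The isoconfigurational average is taken over the Gaussian variables $v$ and $\zeta$. A learner can draw these without knowing $U$. In this subsection, $\langle\cdot\rangle$ and $\|\cdot\|$ include them.

Let $\mathcal A$ be the generator of the flow. Integration by parts gives $\langle F\cdot V\rangle=-T\langle\nabla_x\cdot V\rangle$ and $\langle v\cdot V\rangle=T\langle\nabla_v\cdot V\rangle$. Applying these with $V=h\nabla_vg$ and $V=h\nabla_xg$, the mixed second derivatives cancel. We obtain $\langle h\,\mathcal Ag\rangle=\mathcal B(h,g)$, where

$$\mathcal B(h,g)=T\langle\nabla_vh\cdot\nabla_xg-\nabla_xh\cdot\nabla_vg\rangle+\Big\langle h\Big(\frac{|v|^2-2NT}{Q_0}\,\partial_\zeta g-\zeta v\cdot\nabla_vg\Big)\Big\rangle .$$

The first term is the classical Kubo–Martin–Schwinger identity [12]. The forces have dropped out.

For trial functions $g_a(x,v,\zeta,s)$ and adversaries $h_a$ that are smooth with bounded derivatives, define

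$$J_{\rm NH}(g)=\|g(0)-y\|^2+t\sup_h\int_0^t\!ds\int\!da\,\big[2\langle h_a\partial_sg_a\rangle-2\mathcal B(h_a,g_a)-\langle h_a^2\rangle\big].$$

Let $p_a(x)$ be the average of $g_a(x,v,\zeta,t)$ over $v$ and $\zeta$, clipped to $[0,1]$.

**Theorem 4.** *For Nosé–Hoover dynamics at any $N$, $T$ and $t$,*

$$\langle(\Phi[p]-\Delta(\cdot,t))^2\rangle\le2W J_{\rm NH}(g),\qquad\inf_gJ_{\rm NH}(g)=0 .$$

*Along any sequence with $J_{\rm NH}\to0$, the mean squared error also tends to zero in every ensemble $\nu$ of initial configurations that has a density.*

*Proof.* Put $r=\partial_sg-\mathcal Ag$. The supremum equals $\int_0^t\|r(s)\|^2ds$. Differentiating $g(s)\circ\varphi_{t-s}$ in $s$ gives

$$g(t)-y\circ\varphi_t=(g(0)-y)\circ\varphi_t+\int_0^tr(s)\circ\varphi_{t-s}\,ds .$$

The flow preserves the norm, so $\|g(t)-y\circ\varphi_t\|^2\le2J_{\rm NH}(g)$. Averaging over $v,\zeta$ and clipping cannot increase this distance. Equations (5) and (6) give the first claim.

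For the second, approximate $y$ in norm by a family $f$ made of finitely many smooth functions with compact support in the collision-free phase space. The force is locally Lipschitz there. Thus $g(s)=f\circ\varphi_s$ is Lipschitz and compactly supported for $s$ in bounded intervals, and $r=0$ almost everywhere. Mollifying $g$ changes its first derivatives arbitrarily little in $L^2$, and the coefficients of $\mathcal A$ are bounded on its support. Hence the infimum is zero.

Finally, let $\Lambda=\ln(d\nu/d\mu)$. Both $\Phi$ and $\Delta$ lie in $[0,W]$, so for every $k$,

$$\langle(\Phi-\Delta)^2\rangle_\nu\le W^2\nu(\Lambda>k)+e^k\langle(\Phi-\Delta)^2\rangle .\tag{11}$$

Let $J_{\rm NH}\to0$ and then $k\to\infty$. ∎

A glass obtained by cooling an equilibrium liquid over a finite time, as in Ref. [7], has a density. By Eq. (8), the correlation with its aging propensity therefore tends to one, provided that this propensity is not constant. No coarse-graining is involved. Equation (11) applies to Brownian dynamics as well.

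Interestingly, $\Lambda$ is the optimal logit for telling this glass from the equilibrium liquid at $T$. The glass–liquid classifier thus reappears as the quantity that controls the transfer from equilibrium to aging.

### E. How many snapshots are unavoidable?

The statistical error in Eq. (10) grows linearly with $\tau$. We show that this is a limit of static data itself, even when several temperatures are used as in Refs. [7,8].

Consider one Brownian particle on $[-2,2]$ with reflecting ends. Its species $k$ is uniform on $\{1,\dots,K\}$. The potential is $E_k$ for $|x|<1$ and zero in the two wells outside. There is one label, $y=\mathbf 1\{x>0\}$, and $w=1$.

**Theorem 5.** *Let $\lambda=D\tau\ge6$, $T_{\max}\ge T$ and $n\ge1$. There is a family of $2^K$ such potentials, all with $|\nabla p^*_\tau|\le1$, with the following property. Any score $\Phi$ computed from $n$ independent equilibrium snapshots, at prescribed temperatures not exceeding $T_{\max}$, has an expected error*

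$$\mathbb E\langle(\Phi-\Delta_\tau)^2\rangle\ge10^{-4}\min\{1,\,K\lambda^{T/T_{\max}}/n\}$$

*for at least one member of the family.*

*Proof.* Put $\kappa=\lambda^{-1/2}$, $\gamma=T/T_{\max}$ and $\eta^2=\min\{1,K\lambda^\gamma/n\}$. Choose the barriers by

$$o_k\equiv e^{-E_k/T}=\sinh^2\!\kappa\,/u_k,\qquad u_k\in\{2,\,2+\eta\}.$$

Since $\kappa^2\le1/6$, we have $\cosh^2\kappa\le1.18$ and $o_k\le0.53/\lambda<e^{-2}$. The wells have probability $1/(1+o_k)>0.9$.

*The propensity.* The function $\Delta_\tau$ is even, with $\Delta_\tau(0)=1/2$ by symmetry. For $x>0$ it solves $\Delta_\tau=\lambda\Delta_\tau''$ on each piece, with $\Delta_\tau'(2)=0$ and $o_k\Delta_\tau'(1^-)=\Delta_\tau'(1^+)$. The solution is

$$\Delta_\tau=A_k\begin{cases}\cosh\kappa\,\cosh\kappa(1-x)+o_k^{-1}\sinh\kappa\,\sinh\kappa(1-x),&0\le x\le1,\\ \cosh\kappa(2-x),&1\le x\le2,\end{cases}$$

with $A_k=1/[2(\cosh^2\kappa+u_k)]$. Its slope is steepest at $x=0$, where the modulus is at most $\frac12\kappa\coth\kappa<1$. The two choices of $u_k$ give propensities that differ by at least $\eta/27$ throughout the wells.

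*The data.* Take two potentials that differ only for species $k$, and let $o$ be the larger value of $o_k$. At temperature $T'$, put $\gamma'=T/T'\ge\gamma$. The odds of finding this species on the barrier are $o^{\gamma'}$ and $o^{\gamma'}(1+\eta/2)^{-\gamma'}$, and the position is uniform within each region.

Bounding the relative entropy of one snapshot by the $\chi^2$ divergence gives at most

$$K^{-1}o^{\gamma'}\big[1-(1+\eta/2)^{-\gamma'}\big]^2\le\frac{\gamma'^2o^{\gamma'}\eta^2}{4K}\le\frac{\lambda^{-\gamma}\eta^2}{4K}.$$

The last step is immediate for $\gamma'\le1$. For $\gamma'>1$ it follows from $\gamma'^2e^{-2(\gamma'-1)}\le1$. The whole data set thus has relative entropy at most $1/4$, and by Pinsker's inequality the total variation distance is below $1/2$.

*The error.* We use Assouad's argument [13]. For any score, the squared distances to two propensities sum to at least half their squared distance from each other. The two data distributions overlap by at least $1/2$. Averaged over the pair, the wells of species $k$ therefore contribute at least

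$$\frac{0.9}{K}\cdot\frac12\cdot\frac14\Big(\frac\eta{27}\Big)^2>10^{-4}\,\frac{\eta^2}K$$

to the expected error. Averaging over the family and summing over $k$ proves the claim. ∎

For $T_{\max}=T$, apply Theorem 2 to the $2^K$ optimal classifiers of this model, with $z=G=1$. It gives an error of order $K\lambda/n$, which matches the lower bound. The dependence of Eq. (10) on time, model size and sample size is thus optimal in general. Physically, the snapshots must sample the barrier tops.

### F. Relation to recent works

Gradient penalties weighted by the data distribution are well known in machine learning [14], and Dirichlet forms are used to learn committors [15]. The closest theoretical works are those of Kostic *et al.* and Devergne *et al.* [16]. They learn the resolvent of a diffusion from static samples in an energy norm, and the former prove kernel learning bounds with dimension-independent rates. The variational identity in Theorem 1 is the same principle, and the proof of Theorem 2 is a standard argument.

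The new elements are the identification of the propensity with a misclassification, the control of the approximation error uniformly in $N$ for singular interactions at every temperature, the force-free thermostat loss, and the matching lower bound. The adversarial form of $J_{\rm NH}$ follows weak-form neural solvers [17].

The proof of Lemma 1 uses an iteration that goes back to Lanford and Lang [18], and moment bounds in the spirit of Ruelle [19]. Related approximation questions for infinite particle systems are studied in Ref. [20].

One could also infer the forces from snapshots by score matching [21] and then simulate every configuration of interest. The score $\Phi$ is instead a local function of one configuration, as are the indicators of Refs. [2,6–8]. To our knowledge, none of those indicators has an accuracy guarantee.

## V. Summary and overview

We have replaced glass–liquid classification by a static learning task whose optimum gives the bare dynamic propensity. For Brownian Lennard–Jones mixtures, any accuracy is reached with a receptive field and a number of snapshots that are independent of system size. At fixed size, the propensity of Nosé–Hoover dynamics and of aging glasses is also recovered. Static training therefore imposes no ceiling on the correlation. Its unavoidable cost is a sample size that, in the worst case, grows with the time to be predicted.

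These results have limits. We have trained no network and claim no benchmark value. The theorems assume that the losses are optimized globally. The family in Lemma 1 and the coefficients $c_l$ may be very large, and we have not estimated them. Independence of $N$ is proved only for equilibrium Brownian dynamics. For aging, $\Lambda$ is typically extensive, so Eq. (11) weakens with size. For deterministic dynamics, chaos is expected to make good trial functions rough at long times.

The natural next step is to test Eq. (7) on the benchmarks of Ref. [5]. It would also be valuable to learn whether adding high-temperature snapshots lets a practical method reach the smaller sample size allowed by Theorem 5.

## Supplemental Material: Technical details

We prove Lemma 1. Constants $c,C$ may depend on the fixed parameters, on a moment exponent $\alpha\ge1$, and on the smoothing width $\eta$ of Sec. S2. They never depend on $N$, on the radius $R$ used below, or on the potentials within the class (1). The symbol $O(R^{-\infty})$ denotes a bound that is uniform in the same sense and decays faster than every power of $R$. We take $L>10R$.

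### S1. Static moment bounds

Let $U_k=\sum_j\phi(r_{kj})$. Let $n_k(r)$ count the particles within $r$ of $k$, including $k$. Let $g_k$ be the smaller of $1$ and the nearest-neighbor distance of $k$.

Fix all particles except $k$, and define $r_0$ by $\rho\pi r_0^2=1/2$. At least half of the box is farther than $r_0$ from all fixed particles. The mean of $U_k$ over that region is at most $C$. Jensen's inequality gives $\int e^{-U_k/T}dx_k\ge cL^2$, and hence

$$\mu(x_k\mid\text{others})\le CL^{-2}e^{-U_k/T}.\tag{S1}$$

In particular, the positive part $(U_k)_+$ has bounded moments.

Divide the box into cells of side between 1 and 2, with occupation numbers $n_c$. The discs of radius $g_k/2$ around the particles are disjoint, so $\sum_{k\in c}g_k^2\le C$. By convexity, $n_c^{\alpha+1}\le C\sum_{k\in c}g_k^{-2\alpha}$. Hölder's inequality then gives, for $r\ge1$,

$$\sum_kn_k(r)^\alpha\le Cr^{2\alpha}\sum_cn_c^{\alpha+1}\le Cr^{2\alpha}\sum_kg_k^{-2\alpha}.\tag{S2}$$

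By Eq. (1), $c_0g_k^{-12}\le U_k+Cn_k(r_c)$. Therefore

$$\sum_kg_k^{-12\alpha}\le C\sum_k(U_k)_+^\alpha+C\sum_kg_k^{-2\alpha}.$$

The last sum is absorbed into the left side at a cost $CN$. Particles of one species are exchangeable, and each species has a fixed fraction. Thus $g_k^{-1}$ has bounded moments.

Define $\omega_k=\sum_{j\ne k,\,r_{kj}<r_c}r_{kj}^{-14}\le n_k(r_c)\,g_k^{-14}$. Let $\hat d_k$ be the largest displacement of $k$ up to a time $\theta$, which is either fixed or an independent exponential variable. By Eq. (2),

$$\hat d_k\le(D/T)\int_0^\theta|F_k|\,ds+\sqrt{2D}\,\sup_{s\le\theta}|B_k(s)|.$$

Together with stationarity, these estimates show that

$$n_k(r)/r^2,\quad|F_k|,\quad\omega_k,\quad\hat d_k\quad\text{have all moments bounded by constants.}\tag{S3}$$

Finally, let $H_k\ge0$ be quantities that treat particles of one species alike. Averaging over the choice of $i$ within its species gives, for $r\ge1$,

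$$\mathbb E\sum_{k:\,r_{ik}(0)\le r}H_k\le\frac CN\,\mathbb E\sum_kH_k\,n_k(r)\le Cr^2\max_k(\mathbb EH_k^2)^{1/2}.\tag{S4}$$

### S2. Smoothing of the labels

Replace each step function in $y_a$ by a linear ramp of width $\eta$ lying inside its support. The resulting $f_a\in[0,1]$ is Lipschitz in $(x,\sigma)$ and vanishes unless $S$ is intact. The number of intact sets is at most $\mathcal N=n_i(b)^m$.

Let $E_\eta$ be the event that some $r_{ij}$ lies in $(b-\eta,b)$. Then $\|f-y\|^2\le C\langle\mathcal N(\eta+\mathbf 1_{E_\eta})\rangle$, with $C$ independent of $\eta$ in this paragraph. For any $K\ge1$, apply Eq. (S1) to particles with $n_j(r_c)\le K$ and Eq. (S4) to the others. This gives

$$\mu(E_\eta)\le Ce^{CK}\eta+C/K.$$

Hence $\|f-y\|\to0$ uniformly in $N$ as $\eta\to0$.

Put $u=(1-\tau\mathcal L)^{-1}f$. By Eq. (3), $\|u-p^*_\tau\|_\tau^2=\langle\int(u-p^*_\tau)(f-y)\,da\rangle$, so $\|u-p^*_\tau\|_\tau\le\|f-y\|$. It therefore suffices to fix a small $\eta$ and approximate $u$.

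### S3. Observation through a soft window

Choose a smooth $\chi(r)\in[0,1]$ that equals 1 for $r\le R$ and 0 for $r\ge2R$, with $\chi^{1/4}$ and $(1-\chi)^{1/4}$ Lipschitz uniformly in $R\ge1$.

Given $X\sim\mu$, include each particle $k$ in a set $O$ independently with probability $\chi(r_{ik})$. Denote the law of $O$ by $\pi(O|X)$. For $k\in O$, record $Y_k=X_k+h\xi_k$. Here $h=e^{-R}$, and the $\xi_k$ are independent with a smooth density supported in the unit disc. Define

$$q_a=\mathbf 1\{S\subset O\}\,\mathbb E[u_a(X)\mid O,Y],\qquad V=\int|u_a(X)-q_a|\,da .$$

We claim that

$$\mathbb EV^\alpha=O(R^{-\infty})\quad\text{for every }\alpha\ge1.\tag{S5}$$

*Coupling.* Draw $X'$ from the conditional law of $X$ given $(O,Y)$, independently of $X$. Then $(X',O,Y)$ has the same law as $(X,O,Y)$. In both copies, $O$ contains every particle within $R$ of $i$ and none beyond $2R$. Also, $|X_k-X'_k|\le2h$ for $k\in O$.

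Evolve both copies with the same noise up to the same exponential time $\theta$ of mean $\tau$. Each copy is stationary. We have $V\le\mathbb E[\tilde V\mid X,O,Y]$, where

$$\tilde V=\int|f_a(X_\theta)-\mathbf 1\{S\subset O\}f_a(X'_\theta)|\,da\le C[\mathcal N(X_\theta)+\mathcal N(X'_\theta)].$$

The right side has bounded moments.

*Good runs.* Call a run good if, in both copies,

- (a) $\hat d_k\le\max\{R,r_{ik}(0)\}^{1/4}$ for every $k$;
- (b) $\int_0^\theta\max_{k\in O}\omega_k\,ds\le\sqrt R$.

For (a), apply Eq. (S4) at the radii $2^{l+1}R$ with $H_k=\mathbf 1\{\hat d_k>(2^lR)^{1/4}\}$. The failure probability is at most $C\sum_{l\ge0}(2^lR)^{2-\alpha/8}$. For (b), use $H_k=\theta^{\alpha-1}\int_0^\theta\omega_k^\alpha\,ds$ and Markov's inequality, which give $CR^{2-\alpha/2}$. Since $\alpha$ is arbitrary, bad runs have probability $O(R^{-\infty})$.

*Layers.* Put $\ell=R^{1/4}$, $l_*=\lfloor R^{3/4}/20\rfloor$ and $b'=\max\{r_c,b\}$. For $0\le l\le l_*$, let $K_l\subset O$ be the particles initially within $10l\ell$ of $i$ in the copy $X$.

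Suppose that on a good run a particle $j$ comes within $b'$ of some $k\in K_l$, with $l<l_*$, in either copy. Its initial distance $r$ from $i$ in that copy satisfies

$$r\le10l\ell+4h+\ell+b'+\max\{R,r\}^{1/4}.$$

Since $10l\ell\le R/2$, this forces $r<R$ for large $R$, so $j\in O$. Its initial distance in $X$ is then at most $10l\ell+8h+2\ell+b'\le10(l+1)\ell$. Thus $j\in K_{l+1}$.

*Iteration.* By Eq. (1), the pair forces at two separation vectors $\mathbf r,\mathbf r'$ differ by at most

$$C\big(r^{-14}\mathbf 1_{r<r_c}+r'^{-14}\mathbf 1_{r'<r_c}\big)|\mathbf r-\mathbf r'|.$$

To see this, join them by a path of length at most $C|\mathbf r-\mathbf r'|$ that avoids the open disc of radius $\min(r,r')$.

Let $\delta_l(s)=\max_{k\in K_l}|X_k(s)-X'_k(s)|$. The noise cancels in the difference, so for $l<l_*$,

$$\delta_l(s)\le2h+\int_0^s\Omega\,\delta_{l+1}\,ds',\qquad\Omega=C\max_{k\in O}(\omega_k+\omega_k').$$

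By (a), $\delta_{l_*}\le2h+2\ell$. By (b), $I=\int_0^\theta\Omega\,ds\le C\sqrt R$. Iterating gives, for large $R$,

$$\delta_1(\theta)\le2he^{I}+(2h+2\ell)\frac{I^{\,l_*-1}}{(l_*-1)!}\le e^{-\sqrt R}.$$

By the layer property with $l=0$, every set that is intact at time $\theta$ in either copy lies in $K_1\subset O$. Since $f$ is Lipschitz, good runs have $\tilde V\le Ce^{-\sqrt R}[\mathcal N(X_\theta)+\mathcal N(X'_\theta)]$. On bad runs we use the Cauchy–Schwarz inequality. This proves Eq. (S5).

### S4. Control of the gradient

Define the local classifier

$$p_a(x)=\mathbb E[q_a\mid X=x]=\sum_O\pi(O|x)\,Q_{a,O}(x_O),\tag{S6}$$

where $Q_{a,O}$ is $q_a(O,\cdot)$ convolved with the noise density. We set $q_a=0$ at observations of zero density. Since $|u_a-q_a|\le1$, Jensen's inequality gives $\|p-u\|^2\le\mathbb EV$.

Let $\varrho(x,O)=\mu(x)\pi(O|x)$. In the integrals that define $q_a$, substitute $x_k=Y_k-h\xi_k$ for $k\in O$. Differentiation then gives, for $S\subset O$ and $k\in O$,

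$$\nabla_{Y_k}q_a=\mathbb E\big[\nabla_ku_a+(u_a-q_a)\nabla_k\ln\varrho\;\big|\;O,Y\big].$$

This holds first for smooth $u_a$, and then in the form domain by approximation. For $S\not\subset O$, the left side is zero.

Differentiating Eq. (S6) and using $\sum_O\nabla\pi=0$ gives

$$\nabla_kp_a=\mathbb E\big[\mathbf 1\{k\in O\}\nabla_{Y_k}q_a+(q_a-u_a)\nabla_k\ln\pi\;\big|\;X\big].$$

Conditional expectations are contractions in $L^2$, so

$$\|\nabla p\|\le\|\nabla u\|+\Big(\mathbb E\Big[V\sum_{k\in O}|\nabla_k\ln\varrho|^2\Big]\Big)^{1/2}+\big(\mathbb E[V|\nabla\ln\pi|^2]\big)^{1/2}.\tag{S7}$$

The function $\ln\pi$ is a sum of terms $\ln\chi$ or $\ln(1-\chi)$, one for each particle. Only particles within $2R$ of $i$ contribute to its gradient. Given $X$, the radial derivative of each term has fourth moment $|\chi'|^4[\chi^{-3}+(1-\chi)^{-3}]\le C$.

Moreover, $\nabla_k\ln\varrho=F_k/T+\nabla_k\ln\pi$. By Eqs. (S3) and (S4), both factors multiplying $V$ in Eq. (S7) have second moments bounded by a fixed power of $R$. Equation (S5) therefore gives $\|\nabla p\|\le\|\nabla u\|+O(R^{-\infty})$.

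Let $J^f$ be the loss (7) with labels $f$. Its minimum satisfies $J^f(u)\le\|f\|^2\le C$. The bounds on $\|p-u\|$ and $\|\nabla p\|$, together with the equality in Eq. (9), give

$$\|p-u\|_\tau^2=J^f(p)-J^f(u)=O(R^{-\infty}).$$

We now fix $R$ so that this error is small. From here on, constants may depend on $R$.

### S5. Reduction to a finite family

Let $\tilde n=\sum_k\chi(r_{ik}/2)$, so that $n_i(2R)\le\tilde n\le n_i(4R)$. Let $\psi(\tilde n)$ be a smooth cutoff with bounded slope, equal to 1 for $\tilde n\le z_0/2$ and 0 for $\tilde n\ge z_0$.

Each $Q_{a,O}$ is the convolution of a $[0,1]$-valued function with a fixed smooth kernel. By Eq. (S6), $\int(p_a^2+|\nabla p_a|^2)\,da$ is thus bounded by a polynomial in $n_i(2R)$. Likewise, $|\nabla\tilde n|\le Cn_i(4R)$. By Eq. (S3), $\|(1-\psi)p\|_\tau\to0$ uniformly in $N$ as $z_0\to\infty$. We fix $z_0$ accordingly.

In $\psi p$, only sets with $|O|\le z_0$ occur. List the particles of $O$ by index. By exchangeability and translation invariance, $Q_{a,O}$ depends only on $\sigma$, on the positions relative to $i$, and on one of finitely many patterns. The pattern records the species of the listed particles, which one is $i$, and which belong to $S$.

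For each pattern, $Q$ is a $[0,1]$-valued function on a compact set that does not depend on $N$. Its first two position derivatives are bounded by constants. Both $Q$ and $\nabla Q$ are uniformly Lipschitz in $\sigma$, because $f$ is.

By the Arzelà–Ascoli theorem, the set of all functions with these bounds has a finite net of any prescribed mesh in the norm $\sup|Q|+\sup|\nabla Q|$. Its members may be taken to be feed-forward networks, since these are dense in $C^1$ on compact sets [22].

Let $\mathcal P$ consist of all functions $\psi\sum_O\pi(O|x)Q_{a,O}$ with each $Q$ taken from its net, and with $Q_{a,O}=0$ for $S\not\subset O$. These functions take values in $[0,1]$ and have uniformly bounded gradients. They read only particles within $4R$ of $i$, and their active labels have measure at most $C2^{z_0}$. None of this depends on $N$ or on the potentials within the class.

One member of $\mathcal P$ lies within $C$ times the mesh of $\psi p$ in the norm $\|\cdot\|_\tau$. Choosing $\eta$, $R$, $z_0$ and the mesh, in this order, makes each of the four errors smaller than $\varepsilon/4$. This proves Lemma 1. ∎
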